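\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\rot}{\nabla\times}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\skp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Nonlinear Maxwell equations with rough data or critical growth]{Time-harmonic nonlinear Maxwell equations with rough data or critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
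\subjclass[2020]{35J60, 35Q61, 35B33}

\begin{abstract}
We find a ground state and infinitely many solutions of subcritical time-harmonic Maxwell equations on every bounded Lipschitz domain, with bounded measurable coefficients and either of the two natural boundary conditions. For the critical nonlinearity $|E|^4E$ on a $C^{1,1}$-domain we show that a ground state exists for all frequencies in $(0,T)$ outside a set of measure $O(T^\eta)$, for every $\eta>0$. The proof uses a new decay estimate for entire solutions of the critical curl-curl equation.
\end{abstract}

\maketitle

\section{Introduction}

The amplitude $E$ of a monochromatic electric field in a nonlinear medium filling a bounded domain $\Omega\subset\R^3$ solves
\begin{equation}\label{eq:main}
 \rot\big(\mu(x)^{-1}\rot E\big)-\omega^2\eps(x)E=f(x,E)\quad\text{in }\Omega,
\end{equation}
with frequency $\omega\ge0$, permeability $\mu$ and permittivity $\eps$. We combine \eqref{eq:main} with one of the boundary conditions
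$$
 \text{(N)}\quad (\mu^{-1}\rot E)\times\nu=0,\qquad\qquad \text{(D)}\quad E\times\nu=0 .
$$
Bartsch and Mederski \cite{BM1,BM2} studied the Dirichlet problem (D) for nonlinearities such as $|E|^{p-2}E$, $2<p<6$. For the Neumann problem (N), Mandel \cite[Theorem~1]{Ma} obtained a ground state and infinitely many solutions by a dual method. He assumes that $\Omega$ is of class $C^1$ and satisfies an exterior ball condition, that $\eps\in W^{1,3}$, and that $f$ is isotropic with $|f|\sim|E|^{p-1}$, $2<p<6$. These works need the $\eps$-divergence-free fields of finite energy to embed compactly into $L^p$. In \cite{BM2} this is a hypothesis, and in \cite{Ma} it follows from the regularity of the data. On a general Lipschitz domain such fields are only known to lie in $H^{1/2}\subset L^3$, even for $\eps=1$ \cite{Co}, which misses the Kerr exponent $p=4$.

\medskip

We improve Mandel's theorem in two directions: we remove the regularity assumptions, and we reach the critical exponent $p=6$. The first result holds under the following hypotheses.
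\begin{itemize}
\item[(H1)] $\Omega$ is a bounded Lipschitz domain, of arbitrary topology.
\item[(H2)] $\eps,\mu\in L^\infty(\Omega;\R^{3\times3})$ are symmetric and uniformly positive definite.
\item[(H3)] $f=\nabla_EF$, where $F$ is measurable in $x$ and even, convex and $C^1$ in $E$, with $F(x,0)=0$. There are $2<q\le p\le6$ and $c,C>0$ such that, for a.e.\ $x$ and all $E\neq0$,
$$
 0<qF(x,E)\le f(x,E)\cdot E,\quad F(x,E)\ge c|E|^p-C,\quad |f(x,E)|\le C(1+|E|^{p-1}).
$$
\end{itemize}
Let $\cH:=H(\curl;\Omega)$ for (N) and $\cH:=H_0(\curl;\Omega)$ for (D). We equip $X:=\cH\cap L^p(\Omega;\R^3)$ with the norm $\|\rot E\|_2+\|E\|_p$. By a solution we mean a critical point of the functional $I\in C^1(X)$,
$$
 I(E):=\frac12\int_\Omega\mu^{-1}(\rot E)\cdot(\rot E)\,dx-\frac{\omega^2}2\int_\Omega\eps E\cdot E\,dx-\int_\Omega F(x,E)\,dx .
$$
A ground state is a minimizer of $I$ on the set of all nonzero solutions. Each of the three theorems below holds for both (N) and (D).

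\begin{thm}\label{thm:sub}
Assume (H1),(H2),(H3) with $p<6$, and let $\omega\ge0$. Then \eqref{eq:main} has a ground state and a sequence of solutions $E_n$ with $I(E_n)\to\infty$.
\end{thm}

The assumptions (A1)--(A3) of \cite{Ma} imply (H1)--(H3), and under them $X$ is the solution space used there. So Theorem~\ref{thm:sub} contains \cite[Theorem~1]{Ma}. It also covers nonconvex Lipschitz polyhedra, composite media with discontinuous permittivity, and anisotropic nonlinearities.

\medskip

Much less is known for $f=|E|^4E$. For (D) with $\eps=\mu=1$, Mederski \cite{Me1} treated cylindrically symmetric solutions. Without symmetry, on convex or $C^{1,1}$-domains, Mederski and Szulkin \cite{MS} proved that a ground state exists if a minimax level lies below a compactness threshold. They verified this for $\omega^2$ in windows of fixed length to the left of the Maxwell eigenvalues. How much of the half-line these windows cover depends on the gaps between eigenvalues, which Weyl's law does not control. We know of no result for (N). Our hypotheses in the critical case are as follows.
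\begin{itemize}
\item[(H4)] $\Omega$ is a bounded $C^{1,1}$-domain, $\mu=1$, and $\eps\in W^{1,3}(\Omega;\R^{3\times3})$ satisfies (H2).
\item[(H5)] $\partial\Omega$ is of class $C^3$ near some point at which its mean curvature vanishes.
\end{itemize}
A connected $C^3$-boundary satisfies (H5) unless it is strictly mean convex. Let $\Sigma$ be the discrete set of positive eigenvalues $\lambda$ of $\rot(\mu^{-1}\rot E)=\lambda\eps E$ under the chosen boundary condition.

\begin{thm}\label{thm:crit}
Assume (H4) and $f(x,E)=|E|^4E$. Let $\cE$ be the set of all $\omega>0$ for which \eqref{eq:main} has no ground state.
\begin{itemize}
\item[(i)] For every $\eta>0$ the outer Lebesgue measure of $\cE\cap(0,T)$ is $O(T^\eta)$ as $T\to\infty$.
\item[(ii)] If (H5) holds, there is $\omega_0$ such that a ground state exists for all $\omega>\omega_0$ with $\omega^2\notin\Sigma$.
\item[(iii)] If $\partial\Omega$ contains an open piece of a plane, a ground state exists for all $\omega>0$ with $\omega^2\notin\Sigma$.
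\end{itemize}
\end{thm}

With a lower order term no frequency has to be excluded.

\begin{thm}\label{thm:pert}
Assume (H4) and $f(x,E)=|E|^4E+a|E|^{q-2}E$ with $a>0$ and $4<q<6$. Then \eqref{eq:main} has a ground state for every $\omega\ge0$. If (H5) holds, the same is true for $3<q<6$.
\end{thm}

The last statement includes the cubic-quintic nonlinearity. We do not claim multiplicity for $p=6$, and we do not know whether $\cE$ can be nonempty.

\medskip

For Theorem~\ref{thm:sub} we maximize $I$ along curl-free fields, an idea due to Benci and Fortunato \cite{BF} and developed in \cite{BM1,BM2}. We regard the result as a function of $\rot E$ alone. Then any vector potential may be used in the estimates, and the regular potentials of \cite{CM} replace the missing embedding.

Theorems~\ref{thm:crit} and~\ref{thm:pert} follow the scheme of Brezis and Nirenberg \cite{BN}, with linking as in \cite{CFP} and boundary concentration as in \cite{AM}. The obstacle is that the concentrating profiles are unknown. Their decay was asked for in \cite[Section~7, Problem~2]{MS}, and the question is left open in the recent paper \cite{LWWY}. In Section~\ref{sec:decay} we show that their energy outside a ball of radius $r$ is $O(r^{-\gamma})$ for all $\gamma<3$. For the Aubin--Talenti function it is of order $r^{-1}$. Concentration at scale $\delta$ therefore gains $\omega^2\delta^2$, and loses only $O(\delta^\gamma)$ by truncation and $O(\delta)$ by curvature. We make these estimates in the dual variable $P=|E|^4E$, as in the method of \cite{Ma}; see also \cite{Me2} for this duality on $\R^3$. The low eigenvalues then enter through a sum of simple fractions, which an identity of Boole controls for most $\omega$.

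Section~\ref{sec:lin} contains the linear theory, and Sections~\ref{sec:sub}--\ref{sec:pert} contain the proofs of the three theorems. Throughout, $\lambda:=\omega^2$ and $\chi_r:=\chi(\cdot/r)$, where $\chi\in C_0^\infty(\{|x|<2\};[0,1])$ is radial and equals $1$ near $\{|x|\le1\}$.

\section{A decay estimate for entire solutions}\label{sec:decay}

We call $U\in L^6(\R^3;\R^3)$ an entire solution if
$$
 W:=\rot U\in L^2(\R^3;\R^3)\qquad\text{and}\qquad \rot W=P:=|U|^4U
$$
in the sense of distributions. Testing with $\chi_rU$ and letting $r\to\infty$ gives $\int|W|^2=\int|U|^6$. Since $\nabla\cdot P=0$,
\begin{equation}\label{eq:divP}
 \int_{\R^3}P\cdot\nabla\psi\,dx=0\qquad\text{whenever }\psi\in W^{1,6}_{\rm loc}(\R^3),\ \nabla\psi\in L^6 .
\end{equation}
Indeed, if $c_r$ is the mean of $\psi$ over $\{r<|x|<2r\}$, then $\nabla(\chi_r(\psi-c_r))\to\nabla\psi$ in $L^6$ by Poincar\'e's inequality.

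The Newtonian potential $v:=(-\Delta)^{-1}P$ satisfies $v\in L^6$, $\nabla v\in L^2$ and, by \eqref{eq:divP}, $\nabla\cdot v=0$. So $\rot v-W\in L^2$ is harmonic and hence zero. This yields the representation
$$
 \rot v=W,\qquad U=v+\nabla u\quad\text{with }\nabla u\in L^6,
$$
which also appears in \cite{LWWY}. By Morrey's inequality $u$ is continuous.

\begin{thm}\label{thm:decay}
Let $U$ be an entire solution and $0<\gamma<3$. Then
$$
 \tau(r):=\int_{|x|>r}|U|^6+|\nabla v|^2\,dx=O(r^{-\gamma})\qquad\text{as }r\to\infty.
$$
\end{thm}
\begin{proof}
Let $r$ be so large that $\tau:=\tau(r)\le1$, and let $\rho\ge2r$. The implicit constants in this proof are absolute. Sobolev's inequality in the exterior of a ball gives
\begin{equation}\label{eq:extSob}
 \|v\|_{L^6(|x|>r)}\les\tau^{1/2},\qquad\text{hence}\qquad\|\nabla u\|_{L^6(|x|>r)}\les\tau^{1/6}.
\end{equation}

We first estimate $\nabla v$. On $\{|x|>r\}$ write
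$$
 v=(-\Delta)^{-1}(P\ind_{|x|>r})+\frac{m}{4\pi|x|}+h,\qquad m:=\int_{|x|<r}P\,dx .
$$
The Dirichlet integral of the first term is $\les\|P\|^2_{L^{6/5}(|x|>r)}\le\tau^{5/3}$. Taking $\psi=\chi_rx_i$ in \eqref{eq:divP} gives
$$
 |m|\les\int_{r<|x|<2r}|P|\,dx\les r^{1/2}\tau^{5/6}.
$$
So the Dirichlet integral of the second term over $\{|x|>r\}$ is also $\les\tau^{5/3}$, and that of $h$ is $\les\tau$. The field $h$ is harmonic, vanishes at infinity, and contains only spherical harmonics of degree $k\ge1$. Thus $\int_{|x|>t}|\nabla h|^2=\sum_{k\ge1}c_kt^{-2k-1}$ for $t\geq r$, with $c_k\ge0$. It follows that
\begin{equation}\label{eq:dec1}
 \int_{|x|>\rho}|\nabla v|^2\,dx\les(r/\rho)^3\tau+\tau^{5/3}.
\end{equation}

Next we estimate $U$. Normalize $u$ by $\min_{|x|=r}u=0$. Morrey's inequality on $\{r<|x|<2r\}$ and \eqref{eq:extSob} give $M:=\max_{|x|=r}u\les r^{1/2}\tau^{1/6}$. Put
$$
 \tilde u:=\min\{\max\{u,0\},M\},\qquad\zeta:=1-\chi_{\rho/2},\qquad\psi:=(u-\tilde u)\ind_{|x|>r}+\zeta^6\tilde u .
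$$
Since $u=\tilde u$ on $\{|x|=r\}$, the function $\psi$ is admissible in \eqref{eq:divP}. We have $\nabla\psi=\theta\nabla u+6\zeta^5\tilde u\nabla\zeta$, where $\theta=1$ on $\{|x|>r,\ u\neq\tilde u\}$ and $\theta=\zeta^6$ elsewhere. In particular $\zeta^6\le\theta\le\ind_{|x|>r}$. By \eqref{eq:divP} and H\"older's inequality,
$$
 \int\theta|U|^6=\int\theta P\cdot v-6\int\zeta^5\tilde u\,P\cdot\nabla\zeta
 \les\Big(\int\theta|U|^6\Big)^{5/6}\big(\tau^{1/2}+M\rho^{-1/2}\big).
$$
Hence $\int_{|x|>\rho}|U|^6\les\tau^3+(r/\rho)^3\tau$. Together with \eqref{eq:dec1} this shows
$$
 \tau(Lr)\le C\big(L^{-3}+\tau(r)^{2/3}\big)\tau(r)\qquad\text{for }L\ge2 .
$$
Fix $L$ with $CL^{-3}\le\frac12L^{-\gamma}$. As $\tau(r)\to0$, we get $\tau(Lr)\le L^{-\gamma}\tau(r)$ for all large $r$. Iteration and the monotonicity of $\tau$ finish the proof.
\end{proof}

\section{The linear problem on Lipschitz domains}\label{sec:lin}

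Assume (H1),(H2) and write $\skp E\Phi_\eps:=\int_\Omega\eps E\cdot\Phi\,dx$. The space $\cN:=\{w\in\cH:\rot w=0\}$ is closed in $L^2$. Let $\Pi$ be the $\skp\cdot\cdot_\eps$-orthogonal projection onto $\cN$, and put
$$
 \cV:=\{E\in\cH:\Pi E=0\},\qquad\cB:=\{\rot E:E\in\cH\}.
$$
On $\cB$ we use the inner product $\skp BC:=\int_\Omega\mu^{-1}B\cdot C\,dx$ with norm $\|\cdot\|$. We need the following special case of \cite[Theorems~1.1 and~4.9]{CM}. For (D) one applies the compactly supported version of these theorems to extensions by zero.

\begin{prop}[Costabel, McIntosh]\label{prop:CM}
Assume (H1). Let $Y:=H^1(\Omega)$ for (N) and $Y:=H_0^1(\Omega)$ for (D).
\begin{itemize}
\item[(a)] Every $B\in\cB$ equals $\rot v$ for some $v\in Y^3$ with $\|v\|_{H^1}\les\|B\|_2$.
\item[(b)] $\cN$ is the sum of $\nabla Y$ and a finite-dimensional subspace of $C^\infty(\overline\Omega;\R^3)$.
\end{itemize}
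\end{prop}

By (a), $\cB$ is a Hilbert space, and the potential of least $H^1$-norm defines a bounded linear operator $\cR:\cB\to Y^3\subset\cH\cap L^6$ with $\rot\cR B=B$. It is compact into $L^p$ for $p<6$. By (b), $\cN\cap L^\infty$ is dense in $\cN$.

The inverse of $\rot:\cV\to\cB$ is $(1-\Pi)\cR$, which is compact into $L^2$. So the spectral theorem provides $0<\lambda_1\le\lambda_2\le\ldots\to\infty$ and $e_j\in\cV$ such that the fields $b_j:=\rot e_j$ form an orthonormal basis of $\cB$ and
\begin{equation}\label{eq:eig}
 \skp{b_j}{\rot\Phi}=\lambda_j\skp{e_j}\Phi_\eps\qquad\text{for all }\Phi\in\cH .
\end{equation}
We have $\Sigma=\{\lambda_j:j\geq1\}$. With $Q(B,C):=\sum_j(1-\lambda/\lambda_j)\skp B{b_j}\skp C{b_j}$ we obtain, for $E,\Phi\in\cH$,
\begin{equation}\label{eq:Q}
 \skp{\rot E}{\rot\Phi}-\lambda\skp E\Phi_\eps=Q(\rot E,\rot\Phi)-\lambda\skp{\Pi E}{\Pi\Phi}_\eps .
\end{equation}
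Let $\cB^-:=\operatorname{span}\{b_j:\lambda_j\le\lambda\}$ and $\cB^+:=(\cB^-)^\perp$. Then $Q(B,B)\le0$ on $\cB^-$, and $Q(B,B)\ge c_\lambda\|B\|^2$ on $\cB^+$ for some $c_\lambda>0$.

The next lemma is our substitute for an embedding of $\cV$ into $L^6$.

\begin{lem}\label{lem:gauge}
For every $\eta>0$ there is $C_\eta$ such that each $B\in\cB$ equals $\rot\Phi$ for some $\Phi\in\cH$ with $\|\Pi\Phi\|_\eps\le\eta\|B\|$ and $\|\Phi\|_6\le C_\eta\|B\|$.
\end{lem}
\begin{proof}
The set $\{\Pi\cR B:\|B\|=1\}$ is relatively compact in $\cN$. So it is covered by finitely many balls of radius $\eta$ with centres $w_i\in\cN\cap L^\infty$. For $\|B\|=1$ take $\Phi:=\cR B-w_i$ with a suitable $i$. The general case follows by scaling.
\end{proof}

For the critical problem we use two regularity results on bounded $C^{1,1}$-domains.
\begin{itemize}
\item[(R1)] Let $\eps$ be as in (H4). If $E\in H(\curl;\Omega)$, $\nabla\cdot(\eps E)=0$, and $E\times\nu=0$ or $\eps E\cdot\nu=0$, then $\|E\|_{H^1}\les\|E\|_2+\|\rot E\|_2$. See \cite[Theorem~1.1]{PF}.
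\item[(R2)] Let $1<t<\infty$. If $B,\rot B\in L^t$, $\nabla\cdot B=0$, and $B\times\nu=0$ or $B\cdot\nu=0$, then $\|B\|_{W^{1,t}}\les\|B\|_t+\|\rot B\|_t$. If $B\cdot\nu=0$ and the domain is simply connected, the term $\|B\|_t$ can be dropped. See \cite[Section~3]{AS}.
\end{itemize}

\begin{lem}\label{lem:sup}
Assume (H4). Then $\|E\|_6\les\|\rot E\|$ for $E\in\cV$. Moreover, uniformly in $\Lambda\ge1$,
$$
 \|B\|_\infty\les\Lambda^{3/4}\|B\|\qquad\text{for all }B\in\operatorname{span}\{b_j:\lambda_j\le\Lambda\}.
$$
\end{lem}
\begin{proof}
The first claim follows from (R1) and $\lambda_1>0$. Let $B=\sum_{\lambda_j\le\Lambda}\beta_jb_j$. Then $\nabla\cdot B=0$, and \eqref{eq:eig} gives $\rot B=\eps Z$ with $Z:=\sum\lambda_j\beta_je_j\in\cV$. We have $B\times\nu=0$ for (N) and $B\cdot\nu=0$ for (D). Since $\|Z\|_2\les\Lambda^{1/2}\|B\|$ and $\|Z\|_6\les\|\rot Z\|\le\Lambda\|B\|$, (R2) yields first $\|B\|_6\les\Lambda^{1/2}\|B\|$ and then $\|B\|_{W^{1,6}}\les\Lambda\|B\|$. Now use the Gagliardo--Nirenberg inequality $\|B\|_\infty^2\les\|B\|_6\|B\|_{W^{1,6}}$.
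\end{proof}

\section{Proof of Theorem~\ref{thm:sub}}\label{sec:sub}

In the three auxiliary results of this section we assume (H1),(H2),(H3) and allow $p=6$. Note that (H3) implies
\begin{equation}\label{eq:Fupper}
 0\le F(x,E)\les|E|^q+|E|^p .
\end{equation}
Put $G(x,E):=\frac\lambda2\eps(x)E\cdot E+F(x,E)$ and $g:=\nabla_EG$. For $B\in\cB$ define
$$
 \Gamma(B):=\min\Big\{\int_\Omega G(x,E)\,dx:E\in X,\ \rot E=B\Big\},\qquad J(B):=\frac12\|B\|^2-\Gamma(B).
$$
The minimum exists, because the integral is convex, continuous and coercive on the closed affine subspace $\cR B+(\cN\cap L^p)$ of $L^p$. We call the minimizers optimal potentials of $B$. By convexity, $E$ is optimal if and only if $I'(E)$ vanishes on $\cN\cap L^p$. Moreover, $J(B)$ is the maximum of $I$ over all potentials of $B$ in $X$.

\begin{lem}\label{lem:red}
The functional $J$ is even and belongs to $C^1(\cB)$. If $E$ is an optimal potential of $B$, then $J'(B)[\rot\Phi]=I'(E)[\Phi]$ for all $\Phi\in X$. Hence the solutions of \eqref{eq:main} are exactly the optimal potentials of the critical points of $J$.
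\end{lem}
\begin{proof}
Put $L(C):=\int_\Omega g(x,E)\cdot\cR C\,dx$. Optimality gives $L(\rot\Phi)=\int_\Omega g(x,E)\cdot\Phi\,dx$ for all $\Phi\in X$. So the convexity of $G$ implies
$$
 \Gamma(B)+L(C)\le\Gamma(B+C)\le\int_\Omega G(x,E+\cR C)\,dx=\Gamma(B)+L(C)+o(\|C\|).
$$
Thus $\Gamma$ is convex and Fr\'echet differentiable, with $\Gamma'(B)=L$. The derivative of a convex Fr\'echet differentiable function is continuous, and the claims follow.
\end{proof}

\begin{prop}\label{prop:geom}
The functional $J$ has the following properties.
\begin{itemize}
\item[(a)] $J(0)=0$, $J\le0$ on $\cB^-$, and $\inf\{J(B):B\in\cB^+,\|B\|=\rho\}>0$ for some $\rho>0$.
\item[(b)] On every finite-dimensional subspace, $J(B)\to-\infty$ as $\|B\|\to\infty$.
\item[(c)] If $(B_n)$ is a Palais-Smale sequence with optimal potentials $E_n$, then $(E_n)$ is bounded in $X$.
\end{itemize}
\end{prop}
\begin{proof}
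By \eqref{eq:Q} we have $J(B)\le\frac12Q(B,B)$, so $J\le0$ on $\cB^-$. For $B\in\cB^+$ take $\Phi$ from Lemma~\ref{lem:gauge} with $\lambda\eta^2\le c_\lambda/2$. Then \eqref{eq:Q} and \eqref{eq:Fupper} give
$$
 J(B)\ge I(\Phi)\ge\tfrac14c_\lambda\|B\|^2-C(\|B\|^q+\|B\|^p),
$$
which proves (a). Every potential $E$ of $B$ satisfies $\|E\|_p^2\gtrsim\|E\|_\eps^2\ge\sum_j\lambda_j^{-1}\skp B{b_j}^2$. Hence $\Gamma(B)\ge c\|B\|^p-C$ on any given finite-dimensional subspace, and (b) follows. For (c), note that
$$
 C+o(\|B_n\|)\ge J(B_n)-\tfrac12J'(B_n)[B_n]\ge\Big(\frac q2-1\Big)\int_\Omega F(x,E_n)\,dx\ge c\|E_n\|_p^p-C.
$$
Therefore $\|B_n\|^2=2J(B_n)+2\Gamma(B_n)\les1+\|E_n\|_p^p\les1+\|B_n\|$.
\end{proof}

The following bound also holds for $\lambda\in\Sigma$, although we do not know that the eigenfunctions belong to $X$.

\begin{prop}\label{prop:gap}
There is $c>0$ such that $I(E)\ge c$ for all nonzero solutions $E$.
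\end{prop}
\begin{proof}
Let $m:=\int_\Omega f(x,E)\cdot E\,dx>0$. Since $I(E)\ge(\frac12-\frac1q)m$, it suffices to bound $m$ from below, and we may assume $m\le1$. Let $B^+$ be the $\cB^+$-component of $B:=\rot E$, and put $d:=Q(B^+,B^+)^{1/2}$. Testing the equation with $E$ and using \eqref{eq:Q} gives
$$
 m+\lambda\|\Pi E\|_\eps^2=Q(B,B)\le d^2 .
$$
Testing it with the potential $\Phi$ of $B^+$ from Lemma~\ref{lem:gauge} gives
$$
 d^2=\lambda\skp{\Pi E}{\Pi\Phi}_\eps+\int_\Omega f(x,E)\cdot\Phi\,dx\le\eta(\lambda/c_\lambda)^{1/2}d^2+C_\eta'\|f(\cdot,E)\|_{p'}\,d .
$$
Fixing a small $\eta$, we obtain $m\le d^2\les\|f(\cdot,E)\|_{p'}^2$. On the other hand, let $\|Z\|_p\le1$ and $t:=m^{1/q}$. Convexity and \eqref{eq:Fupper} yield
$$
 t\int_\Omega f(x,E)\cdot Z\,dx\le m+\int_\Omega F(x,tZ)\,dx\les m .
$$
So $\|f(\cdot,E)\|_{p'}\les m^{1-1/q}$ and $m\les m^{2-2/q}$. As $q>2$, the claim follows.
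\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:sub}:} By Lemma~\ref{lem:red} the gradient of $J$ at $B$ is $B-\cR^*g(\cdot,E)$, where $E$ is an optimal potential. Since $p<6$, the operator $\cR^*:L^{p'}\to\cB$ is compact. So Proposition~\ref{prop:geom}(c) implies the Palais-Smale condition. By Proposition~\ref{prop:geom}(a),(b) and the Symmetric Mountain Pass Theorem \cite[Theorem~9.12]{Ra}, $J$ has critical values tending to $+\infty$.

The infimum $c_*$ of $I$ over the nonzero solutions is thus finite, and it is positive by Proposition~\ref{prop:gap}. The curls of a minimizing sequence form a Palais-Smale sequence, so $J$ has a critical point at level $c_*$. Any optimal potential of it is a ground state. \qed

\section{Proof of Theorem~\ref{thm:crit}}\label{sec:crit}

From now on (H4) holds and $p=6$. In the first two subsections $f=|E|^4E+a|E|^{q-2}E$ with $a\ge0$ and $2<q<6$. This nonlinearity satisfies (H3).

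\subsection{The compactness threshold}
Let $I_0(E):=\frac12\|\rot E\|_2^2-\frac16\|E\|_6^6$. We say that a bounded sequence $(E_n)\subset X$ concentrates with mass $m>0$ if
$$
 \|E_n\|_2\to0,\qquad I_0'(E_n)\to0\ \text{ in }X',\qquad\|\rot E_n\|_2^2\to m .
$$
Testing with $E_n$ gives $\|E_n\|_6^6\to m$, and testing with $\cR(\rot E_n)$ gives $m\les m^{5/6}m^{1/2}$. So the infimum $\ell_*$ of all such masses lies in $(0,\infty]$. If it is finite, a diagonal sequence attains it. It does not depend on $\lambda$, $a$ or $q$.

\begin{prop}\label{prop:threshold}
If $\sup_{\cB^-\oplus\R B_*}J<\ell_*/3$ for some $B_*\in\cB\setminus\cB^-$, then \eqref{eq:main} has a ground state.
\end{prop}
\begin{proof}
We first show that a Palais-Smale sequence of $J$ at a level $c\in(0,\ell_*/3)$ yields a nonzero solution $E$ with $I(E)\le c$. Its optimal potentials $E_n$ are bounded and satisfy $I'(E_n)\to0$ and $\nabla\cdot g(\cdot,E_n)=0$. By Lemma~\ref{lem:ae} in the Appendix, a subsequence converges to some $E$ weakly in $X$ and almost everywhere, hence in $L^t$ for all $t<6$. So $g(\cdot,E_n)\wto g(\cdot,E)$ in $L^{6/5}$ and $I'(E)=0$. Fatou's Lemma applied to $\frac12f(x,E_n)\cdot E_n-F(x,E_n)\geq0$ gives $I(E)\le c$. If $E$ were zero, we would have $I_0(E_n)\to c$ and $I_0'(E_n)\to0$. Then $(E_n)$ would concentrate with mass $3c<\ell_*$, which is impossible.

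By Proposition~\ref{prop:geom}(a),(b) and the Linking Theorem \cite[Theorems~2.9 and~2.12]{Wi}, $J$ has a Palais-Smale sequence at a level $0<c\le\sup_{\cB^-\oplus\R B_*}J$. So nonzero solutions exist, and by Proposition~\ref{prop:gap} the infimum of their energies lies in $(0,\ell_*/3)$. Now apply the first step to the curls of a minimizing sequence of solutions.
\end{proof}

If $\ell_*=\infty$, this proves Theorems~\ref{thm:crit} and~\ref{thm:pert}. We therefore assume $\ell_*<\infty$.

Let $\R^3_+:=\{x_3>0\}$ and $\sigma:=\operatorname{diag}(1,1,-1)$. A field has type $\pm$ if $\Phi(\sigma x)=\pm\sigma\Phi(x)$. The curl reverses the type. The scalar product of two fields is even in $x_3$ if their types agree, and odd if they differ. We associate type $+$ with (N) and type $-$ with (D). Consider a field in $H(\curl)$ on a half-ball, with vanishing tangential trace on $\{x_3=0\}$ in case (D). Its extension of the associated type lies in $H(\curl)$ on the full ball, since the tangential traces from the two sides agree.

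\begin{prop}\label{prop:bubble}
There are $K\in\{\R^3,\R^3_+\}$ and an entire solution $U$, of the associated type if $K=\R^3_+$, such that
$$
 0<\ell:=\int_K|U|^6\,dx=\int_K|\rot U|^2\,dx\le\ell_* .
$$
\end{prop}
\begin{proof}
Let $(E_n)$ concentrate with mass $\ell_*$, and extend $P_n:=|E_n|^4E_n$ by zero. We have $\int_\Omega P_n\cdot\cR(\rot E_n)\to\ell_*$, and the fields $\cR(\rot E_n)$ have extensions that are bounded in $H^1(\R^3)$. So $\int P_n\cdot(-\Delta)^{-1}P_n$, and hence $\|(-\Delta)^{-1}P_n\|_6$, stays away from zero. Put $N_n:=\sup_{t>0}t^{5/4}\|e^{t\Delta}P_n\|_\infty$ and let $\mathcal M$ be the maximal operator. As in Hedberg's argument \cite{He},
$$
 |(-\Delta)^{-1}P_n|\le\int_0^\infty\min\{\mathcal MP_n,N_nt^{-5/4}\}\,dt=5(\mathcal MP_n)^{1/5}N_n^{4/5}.
$$
Since $\mathcal M$ is bounded on $L^{6/5}$, we get $N_n\ge2c>0$ for large $n$. Hence there are $x_n\in\R^3$ and $\delta_n>0$ such that $\tilde P_n:=\delta_n^{5/2}P_n(x_n+\delta_n\cdot)$ satisfies $|(e^\Delta\tilde P_n)(0)|\ge c$. Along a subsequence, $\tilde P_n$ has a nonzero weak limit in $L^{6/5}$. Moreover $c\les\|\tilde P_n\|_1=\delta_n^{-1/2}\|E_n\|_5^5$ and $\|E_n\|_5\to0$, so $\delta_n\to0$.

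Let $\Omega_n:=(\Omega-x_n)/\delta_n$ and pass to a further subsequence. If $\dist(x_n,\partial\Omega)/\delta_n\to\infty$, then $x_n\in\Omega$ for large $n$ because the weak limit is nonzero, and we put $K:=\R^3$. If this ratio is bounded, we may replace $x_n$ by a nearest boundary point. After a fixed rotation $\Omega_n$ then converges locally to $K:=\R^3_+$. By scale invariance, $U_n:=\delta_n^{1/2}E_n(x_n+\delta_n\cdot)$ satisfies
$$
 \Big|\int_{\Omega_n}(\rot U_n)\cdot(\rot\Phi)-|U_n|^4U_n\cdot\Phi\,dx\Big|\le\|I_0'(E_n)\|_{X'}\big(\|\rot\Phi\|_2+\|\Phi\|_6\big)
$$
for $\Phi\in C_0^\infty(\R^3;\R^3)$ in case (N), and for $\Phi\in C_0^\infty(\Omega_n;\R^3)$ in case (D). Taking gradients for $\Phi$, we see that Lemma~\ref{lem:ae} applies on balls compactly contained in $K$. So we may assume $U_n\to U$ almost everywhere in $K$. The weak limit of $\tilde P_n$ is $\ind_K|U|^4U$, hence $0<\int_K|U|^6\le\ell_*$. Furthermore $\rot U\in L^2(K)$ and
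\begin{equation}\label{eq:limit}
 \int_K(\rot U)\cdot(\rot\Phi)-|U|^4U\cdot\Phi\,dx=0
\end{equation}
for $\Phi\in C_0^\infty(\R^3;\R^3)$ in case (N), and for $\Phi\in C_0^\infty(K;\R^3)$ in case (D).

Let $K=\R^3_+$. In case (D) the zero extensions of the $U_n$ have curls bounded in $L^2(\R^3)$, so $U$ has vanishing tangential trace. Extend $U$ to a field of the associated type. By parity, this extension is an entire solution once \eqref{eq:limit} holds for all test fields $\Phi$ of that type. For (N) we know this. For (D), such fields satisfy $|e_3\times\Phi|\les|x_3|$. Let $\theta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Then $\theta(kx_3)\Phi\to\Phi$ in $L^6(K)$ as $k\to\infty$, and the curls converge in $L^2(K)$. So \eqref{eq:limit} holds for $\Phi$. Finally, $\int_{\R^3}|U|^6=\int_{\R^3}|\rot U|^2$ and parity give the equality of the two integrals over $K$.
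\end{proof}

\subsection{Test fields}
Fix $K,U,\ell$ as in Proposition~\ref{prop:bubble}, and let $2<\gamma<3$. Put
$$
 s:=1\ \text{ in general},\qquad s:=2\ \text{ under (H5)},\qquad s:=\gamma\ \text{ if $\partial\Omega$ has a planar piece}.
$$

\begin{prop}\label{prop:test}
There are $\delta_0,c_0,C_0>0$ and, for $0<\delta<\delta_0$, fields $P_\delta\in L^{6/5}(\Omega;\R^3)$ and $H_\delta=\sum_jh_jb_j\in\cB$, all independent of $\lambda$, with the following properties.
\begin{itemize}
\item[(a)] $\int_\Omega P_\delta\cdot\Phi\,dx=\skp{H_\delta}{\rot\Phi}$ for all $\Phi\in X$.
\item[(b)] $\|P_\delta\|_{6/5}^{6/5}\to\ell$ as $\delta\to0$, and $\|H_\delta\|^2\ge\ell^{-2/3}\|P_\delta\|_{6/5}^2-C_0\delta^s$.
\item[(c)] $\sum_{\lambda_j\le\Lambda}h_j^2\le C_0\Lambda^{3/2}\delta^\gamma$ for all $\Lambda\ge1$.
\item[(d)] $\sum_{\lambda_j\le C_0\delta^{-2}}h_j^2\ge\ell/2$.
\item[(e)] $|P_\delta|\ge c_0\delta^{-5/2}$ on a set of measure at least $c_0\delta^3$.
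\end{itemize}
\end{prop}
\begin{proof}
We use the notation $W,P,v,\tau$ of Section~\ref{sec:decay}. By Theorem~\ref{thm:decay},
\begin{equation}\label{eq:moment}
 \int_{\R^3}(1+|y|^2)\big(|W|^2+|P|^{6/5}\big)\,dy<\infty .
\end{equation}

\emph{Truncation.} On the shell $S_r:=\{r<|y|<2r\}$ let $\nabla\psi$ be the $L^2$-projection of $W$ onto $\nabla H^1(S_r)$, where $\psi$ has mean zero. Then $W-\nabla\psi$ is divergence-free, has zero normal trace, and has curl $P$. The shell is simply connected, so (R2), Poincar\'e's inequality and scaling give
$$
 \|W-\nabla\psi\|_{L^{6/5}(S_r)}\les r\|P\|_{L^{6/5}(S_r)},\qquad\|\psi\|_{L^2(S_r)}\les r\|W\|_{L^2(S_r)}.
$$
Put $A^r:=\chi_rW+\psi\nabla\chi_r$ and $V^r:=\chi_rv$. Then $\rot A^r=\chi_rP+\nabla\chi_r\times(W-\nabla\psi)$. On $\{|y|<r\}$ we have $A^r=\rot V^r=W$ and $\rot A^r=P$. Outside this ball, the bounds above and \eqref{eq:extSob} give, for large $r$,
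\begin{equation}\label{eq:tail}
 \int_{|y|>r}|A^r|^2+|\rot A^r|^{6/5}+|\rot V^r|^2\,dy\les\tau(r)\les r^{-\gamma}.
\end{equation}
If $K=\R^3_+$, then $V^r$ has the type of $U$. By the uniqueness of $\psi$, the field $A^r$ has the type of $W$.

\emph{Transfer to $\Omega$.} If $K=\R^3$, take the origin in $\Omega$ and put $\varphi:=0$. If $K=\R^3_+$, take the origin on $\partial\Omega$, at the point from (H5) if $s=2$ and in the planar piece if $s=\gamma$. Choose coordinates in which $\Omega=\{x_3>\varphi(x')\}$ near $0$, with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. In both cases $\Theta(y):=(y',y_3+\varphi(y'))$ identifies $K$ with $\Omega$ on a ball $\{|y|<3r_0\}$ where $|\nabla\varphi|\le\frac12$.

Let $r:=r_0/\delta$ and $M(y):=D\Theta(\delta y)$. Thus $\det M=1$ and $Mz=z+(\nabla\varphi(\delta y')\cdot z')e_3$. For a field $A$ supported in $\{|y|\le2r\}$ define $\cT A$ on $\Omega$ by the first of the formulas
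$$
 (\cT A)(\Theta(\delta y))=\delta^{-1/2}M^{-T}A(y),\qquad(\rot\cT A)(\Theta(\delta y))=\delta^{-3/2}M\,(\rot A)(y),
$$
and by zero outside the chart. The second formula is the usual transformation rule for the curl. We set
$$
 A_\delta:=\delta^{-1}\cT A^r,\qquad P_\delta:=\rot A_\delta,\qquad V_\delta:=\cT V^r,
$$
and let $H_\delta$ be the $L^2$-projection of $A_\delta$ onto $\cB$. We have $V_\delta\in X$, because an $H^1$-field of type $-$ has zero tangential trace on $\{y_3=0\}$. Property (e) holds since $P_\delta(\Theta(\delta y))=\delta^{-5/2}MP(y)$ for $y\in K$, $|y|<r$.

\emph{Proof of (a).} Pull $\Phi\in X$ back to a field $\hat\Phi$ on $K\cap\{|y|<3r\}$. If $K=\R^3_+$, extend it to a field of the associated type. Then $\hat\Phi\in L^6$ and $\rot\hat\Phi\in L^2$ on the ball. Mollifying $A^r$ gives $\int(\rot A^r)\cdot\hat\Phi=\int A^r\cdot(\rot\hat\Phi)$. If $K=\R^3_+$, both integrands are even, so the identity also holds over $K$. Transforming back, we get $\int_\Omega P_\delta\cdot\Phi=\int_\Omega A_\delta\cdot(\rot\Phi)$, which is (a).

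\emph{Proof of (b).} Write $K_r:=K\cap\{|y|<r\}$. By \eqref{eq:tail} and Theorem~\ref{thm:decay},
\begin{gather*}
 \skp{H_\delta}{\rot V_\delta}=\int_KA^r\cdot(\rot V^r)\,dy=\ell+O(\delta^\gamma),\\
 \|P_\delta\|_{6/5}^{6/5}=\int_{K_r}|MP|^{6/5}dy+O(\delta^\gamma)=:\ell+\alpha_1,\\
 \|\rot V_\delta\|^2=\int_{K_r}|MW|^2dy+O(\delta^\gamma)=:\ell+\alpha_2 .
\end{gather*}
Since $|M-1|\les\delta|y|$, \eqref{eq:moment} gives $\alpha_i=O(\delta)$. If $\varphi=0$, then $\alpha_i=O(\delta^\gamma)$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:ratio}
 \frac{\|H_\delta\|^2}{\|P_\delta\|_{6/5}^2}\ge\frac{(\ell+O(\delta^\gamma))^2}{(\ell+\alpha_1)^{5/3}(\ell+\alpha_2)}
 =\ell^{-2/3}\Big(1-\frac{\frac53\alpha_1+\alpha_2}\ell\Big)+O(\delta^\gamma+\alpha_1^2+\alpha_2^2).
\end{equation}
This proves (b) unless $s=2$ and $K=\R^3_+$. In that case $\nabla\varphi(x')=Sx'+O(|x'|^2)$ with a symmetric trace-free $2\times2$ matrix $S$. For $t\in\{\frac65,2\}$ we have
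$$
 |Mz|^t=|z|^t+t\delta|z|^{t-2}z_3\,(Sy'\cdot z')+O(\delta^2|y|^2|z|^t).
$$
With \eqref{eq:moment} this gives $\frac53\alpha_1+\alpha_2=\delta L(S)+O(\delta^2)$, where $L$ is a linear form that depends only on $U$. Rotating the coordinates in $\Omega$ by $\pi/2$ about the normal, while keeping $U$ fixed, replaces $S$ by $-S$. So we may assume $L(S)\le0$, and (b) follows from \eqref{eq:ratio}.

\emph{Proof of (c).} The Cauchy--Schwarz inequality on dyadic shells, Theorem~\ref{thm:decay} and \eqref{eq:tail} give $\|A^r\|_1\les r^{(3-\gamma)/2}$. Hence $\|A_\delta\|_1\les\delta^{3/2}\|A^r\|_1\les\delta^{\gamma/2}$. For $B:=\sum_{\lambda_j\le\Lambda}h_jb_j$, Lemma~\ref{lem:sup} then yields
$$
 \|B\|^2=\int_\Omega A_\delta\cdot B\,dx\les\delta^{\gamma/2}\Lambda^{3/4}\|B\|.
$$

\emph{Proof of (d).} Let $\eta>0$. Write $P_\delta=P'+P''$, where $P'$ is the restriction of $P_\delta$ to the image of $\{y\in K:|y|\le N,\ |P(y)|\le N\}$. For $N=N(\eta)$ large and $\delta$ small we have $\|P'\|_2\le C_\eta\delta^{-1}$ and $\|P''\|_{6/5}\le\eta$. Put $E:=\sum_{\lambda_j>C_0\delta^{-2}}h_je_j\in\cV$. By (a) and Lemma~\ref{lem:sup},
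$$
 \|\rot E\|^2=\int_\Omega P_\delta\cdot E\,dx\le C_\eta\delta^{-1}\|E\|_2+\eta\|E\|_6\les\big(C_\eta C_0^{-1/2}+\eta\big)\|\rot E\| .
$$
Choosing first $\eta$ small and then $C_0$ large, we get $\|\rot E\|^2\le\ell/4$. Since $\|H_\delta\|^2\ge\ell-o(1)$ by (b), this proves (d).
\end{proof}

\subsection{The linking level}
We now specialize to $f=|E|^4E$.

\begin{lem}\label{lem:dual}
Let $\lambda\notin\Sigma$. Then \eqref{eq:main} has a ground state if, for some $\delta\in(0,\delta_0)$,
$$
 \kappa:=\sum_j\frac{\lambda_jh_j^2}{\lambda_j-\lambda}>\ell^{-2/3}\|P_\delta\|_{6/5}^2 .
$$
\end{lem}
\begin{proof}
Put $B_*:=\sum_j\lambda_j(\lambda_j-\lambda)^{-1}h_jb_j$. Then $Q(B_*,\cdot)=\skp{H_\delta}\cdot$ and $Q(B_*,B_*)=\kappa>0$, so $B_*\notin\cB^-$. For $B=tB_*+Z$ with $Z\in\cB^-$ we have
$$
 \skp{H_\delta}B^2-\kappa Q(B,B)=Q(B_*,Z)^2-\kappa Q(Z,Z)\ge0 .
$$
Let $\xi:=|\skp{H_\delta}B|$. By Proposition~\ref{prop:test}(a), every potential $E\in X$ of $B$ satisfies $\|E\|_6\ge\xi/\|P_\delta\|_{6/5}$. So \eqref{eq:Q} gives
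$$
 J(B)\le\frac{\xi^2}{2\kappa}-\frac{\xi^6}{6\|P_\delta\|_{6/5}^6}\le\frac13\Big(\frac{\|P_\delta\|_{6/5}^2}\kappa\Big)^{3/2}<\frac\ell3\le\frac{\ell_*}3,
$$
and Proposition~\ref{prop:threshold} applies.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:crit}:} Put $c_1:=\ell/(8C_0)$. For $\Lambda\ge1$, $0<\delta<\delta_0$ and $\lambda\in(0,\Lambda]\setminus\Sigma$ consider the conditions
\begin{equation}\label{eq:cond}
 C_0\Lambda^{3/2}\delta^\gamma\le\frac\ell4,\qquad c_1\lambda\delta^2>C_0\delta^s,\qquad m(\lambda):=\sum_{\lambda_j\le\Lambda}\frac{h_j^2}{\lambda-\lambda_j}\le c_1\delta^2 .
\end{equation}
They imply that a ground state exists. Indeed, the first condition and Proposition~\ref{prop:test}(c),(d) give $\sum_{\lambda_j>\Lambda}h_j^2/\lambda_j\ge2c_1\delta^2$. The other two then give
$$
 \kappa=\|H_\delta\|^2+\lambda\sum_j\frac{h_j^2}{\lambda_j-\lambda}\ge\|H_\delta\|^2+\lambda\big(2c_1\delta^2-m(\lambda)\big)>\|H_\delta\|^2+C_0\delta^s .
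$$
By Proposition~\ref{prop:test}(b), Lemma~\ref{lem:dual} applies.

For (ii) and (iii), fix $\lambda\in(0,\infty)\setminus\Sigma$ and $\Lambda:=\max\{\lambda,1\}$, and let $\delta\to0$. Since $m(\lambda)=O(\delta^\gamma)$ and $\gamma>2$, the first and third conditions hold for small $\delta$. So does the second if $s=\gamma$, or if $s=2$ and $\lambda>\omega_0^2:=C_0/c_1$.

For (i) we use $s=1$. Let $\Lambda$ be large and $\delta:=3C_0/(c_1\Lambda)$. Then the first two conditions in \eqref{eq:cond} hold for all $\lambda\in[\Lambda/2,\Lambda]$. The coefficients $h_j$ do not depend on $\lambda$. So Boole's identity (Lemma~\ref{lem:Boole}) and Proposition~\ref{prop:test}(c) show that the third condition fails on a set of measure at most
$$
 \frac1{c_1\delta^2}\sum_{\lambda_j\le\Lambda}h_j^2\les\Lambda^{3/2}\delta^{\gamma-2}\les\Lambda^{7/2-\gamma}.
$$
Passing to $\omega=\sqrt\lambda$, we find that $\cE\cap[\sqrt{\Lambda/2},\sqrt\Lambda]$ has outer measure $O(\Lambda^{3-\gamma})$. Summation over dyadic $\Lambda$ gives the bound $O(T^{6-2\gamma})$ for $\cE\cap(0,T)$. Since $\gamma\in(2,3)$ was arbitrary, (i) follows. \qed

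\section{Proof of Theorem~\ref{thm:pert}}\label{sec:pert}

Now $F(E)=\frac16|E|^6+\frac aq|E|^q$ with $a>0$. For some $c>0$ its Legendre transform satisfies
\begin{equation}\label{eq:Fstar}
 F^*(z)=\sup_{\theta\ge0}\Big(\big(\theta-\tfrac16\theta^6\big)|z|^{6/5}-\tfrac aq\theta^q|z|^{q/5}\Big)\le\tfrac56|z|^{6/5}-c|z|^{q/5}\ind_{|z|\ge1}.
\end{equation}
For $\theta\ge\frac12$ this follows from $\theta-\frac16\theta^6\le\frac56$. For $\theta\le\frac12$ it follows from $\theta\le\frac56-\frac13$ and $|z|^{6/5}\ge|z|^{q/5}\ind_{|z|\ge1}$.

\medskip

\noindent\textbf{Proof of Theorem~\ref{thm:pert}:} Fix $\lambda\ge0$. We use $s=1$ if $q>4$, and $s=2$ if (H5) holds and $q>3$. In both cases we can choose $\gamma\in(2,3)$ with
$$
 3-\tfrac q2<s':=\min\{s,\gamma/2\}.
$$
We remove the low modes from the fields in Proposition~\ref{prop:test} by setting
$$
 H^+:=H_\delta-\sum_{\lambda_j\le\lambda}h_jb_j\in\cB^+,\qquad P^+:=P_\delta-\sum_{\lambda_j\le\lambda}\lambda_jh_j\,\eps e_j .
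$$
By (a) and \eqref{eq:eig}, $\int_\Omega P^+\cdot\Phi=\skp{H^+}{\rot\Phi}$ for all $\Phi\in X$. By (c), $\|H^+-H_\delta\|+\|P^+-P_\delta\|_2\les\delta^{\gamma/2}$. So (b) shows that $\|P^+\|_{6/5}^{6/5}\to\ell$, that $H^+\neq0$ for small $\delta$, and that
\begin{equation}\label{eq:plus}
 \max_{t\in\R}\Big(\frac56\|tP^+\|_{6/5}^{6/5}-\frac{t^2}2\|H^+\|^2\Big)=\frac{\|P^+\|_{6/5}^3}{3\|H^+\|^3}\le\frac\ell3+C\delta^{s'} .
\end{equation}
By (e) and Chebyshev's inequality, $|P^+|\ge\frac12c_0\delta^{-5/2}$ on a set of measure at least $\frac12c_0\delta^3$ when $\delta$ is small.

Let $B=tH^++Z$ with $Z\in\cB^-$, and let $E$ be an optimal potential of $B$. We have $Q(B,B)\le t^2\|H^+\|^2$. Young's inequality gives $\int_\Omega F(E)\ge t^2\|H^+\|^2-\int_\Omega F^*(tP^+)$. Hence, by \eqref{eq:Q},
$$
 J(B)\le\int_\Omega F^*(tP^+)\,dx-\frac{t^2}2\|H^+\|^2 .
$$
By \eqref{eq:Fstar} there is $t_0>0$, independent of small $\delta$, such that the right-hand side is at most $\ell/4$ for $|t|\le t_0$. For $|t|\ge t_0$ and small $\delta$, we combine \eqref{eq:Fstar}, \eqref{eq:plus} and the lower bound for $|P^+|$ to get
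$$
 J(B)\le\frac\ell3+C\delta^{s'}-c'\delta^{3-q/2}
$$
with $c'>0$ independent of $t$ and $\delta$. Thus $\sup_{\cB^-\oplus\R H^+}J<\ell/3\le\ell_*/3$ for small $\delta$, and Proposition~\ref{prop:threshold} provides a ground state. \qed

\appendix

\section{Two technical lemmas}

The first lemma is a local variant of the concentration-compactness argument in \cite[Section~3]{MS}.

\begin{lem}\label{lem:ae}
Let $O\subset\R^3$ be a ball and $g(x,E)=\lambda\eps(x)E+|E|^4E+a|E|^{q-2}E$, where $\lambda,a\ge0$, $2<q<6$ and $\eps$ is as in (H2). Suppose that $E_n\wto E$ in $L^6(O)$, that $(\rot E_n)$ is bounded in $L^2(O)$, and that $\nabla\cdot g(\cdot,E_n)\to0$ in $W_0^{1,6}(O)'$. Then a subsequence converges to $E$ almost everywhere in $O$.
\end{lem}
\begin{proof}
Let $\cR$ be the operator from Section~\ref{sec:lin} for the domain $O$ and the condition (N). Then $v_n:=\cR(\rot(E_n-E))\wto0$ in $H^1(O)$. We can write $E_n-E=v_n+\nabla u_n$, where $u_n$ has mean zero. Thus $u_n\wto0$ in $W^{1,6}(O)$ and $u_n\to0$ in $L^6(O)$. Let $\zeta\in C_0^\infty(O;[0,1])$. Testing $\nabla\cdot g(\cdot,E_n)$ with $\zeta u_n$ gives $\int\zeta g(x,E_n)\cdot\nabla u_n\to0$. By monotonicity,
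\begin{align*}
 \int_O\zeta|E_n-E|^6&\les\int_O\zeta\big(g(x,E_n)-g(x,E)\big)\cdot(E_n-E)\\
 &=\int_O\zeta g(x,E_n)\cdot v_n+o(1)\les\|\zeta v_n\|_6+o(1).
\end{align*}
By Lions' lemma \cite[Lemma~I.1]{Li}, along a subsequence $|v_n|^6dx$ converges weakly to a finite, purely atomic measure $\sum_j\nu_j\delta_{x_j}$. Given $\eta>0$, choose $\zeta$ equal to $1$ outside a set of measure $\eta$ and vanishing at finitely many of the $x_j$, so that $\sum_j\nu_j\zeta(x_j)^6\le\eta^6$. Then $\limsup_n\int\zeta|E_n-E|^6\les\eta$. So the subsequence converges in measure, and the claim follows.
\end{proof}

\begin{lem}[Boole \cite{Bo}]\label{lem:Boole}
Let $m(x)=\sum_{i=1}^Na_i/(x-x_i)$ with $a_i\ge0$ and $x_i\in\R$. For $t>0$ the set $\{x\in\R:m(x)>t\}$ has measure $t^{-1}\sum_ia_i$.
\end{lem}
\begin{proof}
We may assume $a_i>0$ and $x_1<\ldots<x_N$. The function $m$ is negative to the left of $x_1$. It decreases from $+\infty$ to $-\infty$ between consecutive poles, and from $+\infty$ to $0$ to the right of $x_N$. So $\{m>t\}=\bigcup_i(x_i,y_i)$, where the $y_i$ are the $N$ roots of the polynomial $(t-m(x))\prod_i(x-x_i)$. Its two leading coefficients give $\sum_iy_i=\sum_ix_i+t^{-1}\sum_ia_i$.
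\end{proof}

\end{document}
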